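\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}{\noindent{\bf Proof.}~}{\hfill$\Box$\medskip}
\newcommand{\oN}{\overline{N}}

\begin{document}
\title{A counterexample to the Ramsey-Tur\'an conjecture\\ for $K_3$ and even cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ramsey-Tur\'an number $RT(n,p,q,\delta n)$ is the largest size of an $n$-vertex graph that has independence number at most $\delta n$ and admits an edge coloring with no red $K_p$ and no blue $K_q$. Let $\rho(p,q)=\lim_{\delta\to0}\lim_{n\to\infty}RT(n,p,q,\delta n)/n^2$. Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi (1993) conjectured that $\rho(3,2q-1)=\frac12(1-\frac1{r(3,q)-1})$, and Kim, Kim and Liu (2019) conjectured that $\rho(3,2q)=\frac12(1-\frac1{r(3,q)})$, where $r(3,q)$ is the Ramsey number. We disprove the second conjecture for $q=4$, its first open case, and for $q=6$. We also determine the first three unknown densities: $\rho(3,8)=\frac{25}{56}$, $\rho(3,9)=\frac6{13}$ and $\rho(3,10)=\frac{13}{28}$. In particular, both conjectures hold for $q=5$.
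\end{abstract}

\section{Introduction}

By Ramsey's theorem \cite{ram}, every red/blue coloring of the edges of a large enough complete graph contains a red $K_p$ or a blue $K_q$. The least order for which this holds is the Ramsey number $r(p,q)$. Tur\'an's theorem \cite{tur} gives the number of edges that forces a clique in an uncolored graph. Its extremal graphs are unions of a few very large independent sets, and Erd\H{o}s and S\'os \cite{es1} asked what happens when such sets are forbidden. The resulting theory is surveyed by Simonovits and S\'os \cite{ss}.

Call a graph {\em $(K_p,K_q)$-free} if its edges can be colored red and blue with no red $K_p$ and no blue $K_q$. Let $RT(n,p,q,m)$ be the largest number of edges in such a graph $G$ with $n$ vertices and independence number $\alpha(G)\le m$.

\begin{definition}[Ramsey-Tur\'an density]
For integers $p,q\ge3$ and $0<\delta<1$, put
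\[
\rho(p,q,\delta)=\lim_{n\to\infty}\frac{RT(n,p,q,\delta n)}{n^2}
\qquad\text{and}\qquad
\rho(p,q)=\lim_{\delta\to0}\rho(p,q,\delta).
\]
\end{definition}

The analogous problem for one color is solved. Odd cliques were treated by Erd\H{o}s and S\'os \cite{es1}, the clique $K_4$ by Szemer\'edi \cite{sze} and by Bollob\'as and Erd\H{o}s \cite{be}, and all even cliques by Erd\H{o}s, Hajnal, S\'os and Szemer\'edi \cite{ehss}. L\"uders and Reiher \cite{lr} later found the exact dependence on small $\delta$.

Much less is known for two colors. Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi \cite{ehsss} expressed $\rho(p,q)$ as a weighted Ramsey number, obtained $\rho(4,4)$ and $\rho(3,q)$ for $q\le5$, and asked for $\rho(3,q)$ in general. Thirty years later, Hu and Lin \cite{hl1} found $\rho(3,6)$ and $\rho(3,7)$. Table \ref{tab} lists the values of $\rho(3,q)$, including those proved here.

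\begin{table}[htb]
\renewcommand{\arraystretch}{1.4}
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$q$&3&4&5&6&7&8&9&10\\ \hline
$\rho(3,q)$&$\frac14$&$\frac13$&$\frac25$&$\frac5{12}$&$\frac7{16}$&$\frac{25}{56}$&$\frac6{13}$&$\frac{13}{28}$\\ \hline
reference&\multicolumn{3}{c|}{\cite{ehsss}}&\multicolumn{2}{c|}{\cite{hl1}}&\multicolumn{3}{c|}{Theorem \ref{exact}}\\ \hline
\end{tabular}
\caption{Ramsey-Tur\'an densities of a triangle versus a clique}\label{tab}
\end{table}

There is a natural construction. Take a coloring of the complete graph on $r(3,q)-1$ vertices with no red $K_3$ and no blue $K_q$, blow it up, and place in each class a blue triangle-free graph with sublinear independence number \cite{erd}. The result has no blue $K_{2q-1}$. If only a blue $K_{2q}$ is forbidden, one may add a further class, red inside and joined to everything else in blue. Both constructions were conjectured to be optimal (see also \cite{hl1}).

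\begin{conjecture}[Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi \cite{ehsss}]\label{odd}
For every $q\ge2$,
\[
\rho(3,2q-1)=\frac12\left(1-\frac1{r(3,q)-1}\right).
\]
\end{conjecture}

\begin{conjecture}[Kim, Kim and Liu \cite{kkl}]\label{even}
For every $q\ge2$,
\[
\rho(3,2q)=\frac12\left(1-\frac1{r(3,q)}\right).
\]
\end{conjecture}

The results above give Conjecture \ref{odd} for $q\le4$ and Conjecture \ref{even} for $q\le3$. Moreover, Kim, Kim and Liu \cite{kkl} proved that both formulas are correct for all $q$ under the stronger assumption
\begin{equation}\label{small}
\alpha(G)\le n\exp\left(-\omega(n)(\log n)^{1-1/q}\right),
\end{equation}
where $\omega(n)\to\infty$ slowly. Our first theorem shows that Conjecture \ref{even} is nevertheless false.

\begin{theorem}\label{counter}
We have
\[
\rho(3,8)\ge\frac{25}{56}>\frac49=\frac12\left(1-\frac1{r(3,4)}\right)
\quad\text{and}\quad
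\rho(3,12)\ge\frac{26}{55}>\frac{17}{36}=\frac12\left(1-\frac1{r(3,6)}\right).
\]
\end{theorem}

Our second theorem shows that the first of these counterexamples is optimal, and that both conjectures hold for $q=5$.

\begin{theorem}\label{exact}
We have $\rho(3,8)=\frac{25}{56}$, $\rho(3,9)=\frac6{13}$ and $\rho(3,10)=\frac{13}{28}$.
\end{theorem}

Our starting point is the work of Hu and Lin \cite{hl2} on a different question, the $\delta^2$ term of $\rho(3,6,\delta)$. Building on \cite{ehsss,kkl}, they use generalized cliques in a colored reduced graph to find a rigid Ramsey coloring, sort the exceptional vertices by how they attach to it, and finish with a quadratic program. We also use generalized cliques, and our upper bounds have a similar outline inside the reduced graph itself. The construction behind Theorem \ref{counter} clones vertices and adds edges between the clones. Kim, Kim and Liu \cite{kkl} used such a step on $O(\delta n)$ vertices to gain a term of order $\delta^2$. We apply it to whole classes and combine it with Bollob\'as-Erd\H{o}s graphs, so that the gain appears in the main term.

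\medskip\noindent
{\bf Notation.} In a graph $F$, we write $N(v)$ for the neighborhood of $v$, $\deg(v,X)=|N(v)\cap X|$, and $F[X]$ for the subgraph induced by $X$. The number of edges between disjoint sets $X$ and $Y$ is $e(X,Y)$. A vertex {\em misses} a set $T$ if it is not in $T$ and has no neighbor in $T$. The set of all such vertices is $\oN(T)$, and $\oN(v)=\oN(\{v\})$. For a vector ${\bf x}$ indexed by vertices, $x(S)=\sum_{v\in S}x_v$.

\medskip\noindent
{\bf Organization:} Section \ref{pre} reduces the problem to a finite one and collects facts on small Ramsey graphs. Theorems \ref{counter} and \ref{exact} are proved in Sections \ref{sec-low} and \ref{sec-up}. Section \ref{crp} discusses what remains open.

\section{Preliminaries}\label{pre}

A {\em weighted coloring} is a finite complete graph in which each vertex and each edge is red or blue, and each edge $uv$ has a weight $\omega(uv)\in\{\frac12,1\}$. Its {\em density} is the maximum of $\sum_{uv}\omega(uv)x_ux_v$ over all probability vectors ${\bf x}$, where the sum runs over the edges. A red {\em generalized clique} of order $|X|+|Y|$ is a pair of vertex sets $Y\subseteq X$ such that all edges in $X$ and all vertices of $Y$ are red, and all edges in $Y$ have weight $1$. Blue generalized cliques are defined in the same way. The following result rests on the regularity lemma and the Bollob\'as-Erd\H{o}s construction; see also \cite[Section 2]{hl1}.

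\begin{lemma}[Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi {\cite[Theorem 2]{ehsss}}]\label{wr}
For $p,q\ge3$, $\rho(p,q)$ is the largest density of a weighted coloring with no red generalized clique of order $p$ and no blue generalized clique of order $q$.
\end{lemma}

Weighted colorings whose vertices are all blue will be described as follows.

\begin{definition}
A {\em $k$-pattern} is a pair $(R,H)$ of edge-disjoint graphs on a common vertex set $V$ such that $R$ is triangle-free and
\begin{equation}\label{pat}
|X|+|Y|\le k\quad\text{whenever $X$ is independent in $R$ and $Y\subseteq X$ is independent in $H$.}
\end{equation}
Its {\em value} is $w(H)=1/\min Q_H({\bf x})$, where the minimum is over probability vectors and
\[
Q_H({\bf x})=\sum_{v\in V}x_v^2+\sum_{uv\in E(H)}x_ux_v.
\]
\end{definition}

Here $R$ consists of the red edges and $H$ of the blue edges of weight $\frac12$. Every subset of $V$ induces a $k$-pattern. Taking $|Y|=1$ in (\ref{pat}) gives $\alpha(R)<k$, so $|V|<r(3,k)$. Define $W(k)$ by
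\[
\rho(3,k+1)=\frac12\left(1-\frac1{W(k)}\right).
\]

\begin{lemma}\label{red}
For $k\ge3$, $W(k)$ is the larger of $W(k-1)+1$ and the largest value of a $k$-pattern.
\end{lemma}
\begin{proof}
If $H$ is the graph of edges of weight $\frac12$ in a weighted coloring, then $\sum\omega(uv)x_ux_v=\frac12(1-Q_H({\bf x}))$. Consider the colorings allowed by Lemma \ref{wr} for $(p,q)=(3,k+1)$. If all vertices are blue, we may raise the weight of every red edge to $1$, and the colorings so obtained are exactly the $k$-patterns.

Suppose that $z$ is a red vertex. A red edge at $z$ would give a red generalized clique of order $3$, so all edges at $z$ are blue. Hence the other vertices span no blue generalized clique of order $k$, and
\[
Q_H({\bf x})\ge x_z^2+\frac{(1-x_z)^2}{W(k-1)}\ge\frac1{W(k-1)+1}.
\]
Equality is attained by joining a new red vertex to an optimal coloring for $(3,k)$ with blue edges of weight $1$.
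\end{proof}

We use the values $r(3,q)=6,9,14,18,23,28,36$ for $q=3,\dots,9$ (see \cite{rad}), and the fact that $C_5$ is the only triangle-free graph on five vertices with independence number at most $2$.

Let $F_8$ be the $8$-cycle on $0,1,\dots,7$ together with the chords $04$ and $15$. Equivalently, $F_8$ is a $4$-cycle in which the two pairs of opposite vertices are joined by disjoint paths of length $3$. It is triangle-free and has $10$ edges. Each of the two independent $4$-sets of the $8$-cycle contains a chord, so $\alpha(F_8)=3$. The next facts are classical, and we include the short proof.

\begin{lemma}\label{ramsey}
Let $F$ be a triangle-free graph on $m$ vertices.

(i) If $\alpha(F)\le4$, then every degree lies between $m-9$ and $4$, and $|N(u)\cup N(v)|\ge m-7$ for any two nonadjacent vertices $u,v$. In particular, $F$ is $4$-regular if $m=13$.

(ii) If $m=8$ and $\alpha(F)\le3$, then $F$ contains $F_8$ as a spanning subgraph.
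\end{lemma}
\begin{proof}
(i) Neighborhoods are independent, $|\oN(u)|<r(3,4)$, and $|\oN(\{u,v\})|<r(3,3)$.

(ii) In the same way, every degree is $2$ or $3$. Suppose that $N(v)=\{y,y'\}$ for some $v$. Then $\oN(v)$ induces a $5$-cycle $z_0z_1z_2z_3z_4$. Its vertices that miss $\{y,y'\}$ form a clique, so we may assume that each of $z_4,z_0,z_1$ is adjacent to $y$ or $y'$. Say $z_0$ is adjacent to $y$. Then $z_1$ and $z_4$ are adjacent to $y'$. The cycle $z_0z_1y'z_4$ and the paths $z_1z_2z_3z_4$ and $z_0yvy'$ form $F_8$.

Now let $F$ be $3$-regular and fix $v$. The four vertices of $\oN(v)$ span $12-9=3$ edges and contain no independent triple, so they induce a path $z_1z_2z_3z_4$. Each neighbor of $v$ has two nonadjacent neighbors on this path, and each of $z_2,z_3$ has exactly one neighbor in $N(v)$. So we may write $N(v)=\{y_1,y_2,y_3\}$, where $y_1,y_2,y_3$ are joined to $\{z_1,z_3\}$, $\{z_2,z_4\}$, $\{z_1,z_4\}$, respectively. The cycle $y_1z_1z_2z_3$ and the paths $y_1vy_2z_2$ and $z_1y_3z_4z_3$ form $F_8$.
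\end{proof}

\section{Proof of Theorem \ref{counter}}\label{sec-low}

The additional class in the conjectured construction raises the value by $1$. Cloning a vertex along an edge of $H$ raises it by $\frac13$. The following lemma allows us to clone four vertices at the same cost in clique size.

\begin{lemma}\label{clone}
Let $F$ be a triangle-free graph on $m$ vertices with $\alpha(F)\le q-1$. Suppose that $F$ has disjoint edges $ab$ and $cd$ such that $N(a),N(b),N(c),N(d)$ are pairwise disjoint. Then $W(2q-1)\ge m+\frac43$.
\end{lemma}
\begin{proof}
Blow up $F$ by replacing each $v\in\{a,b,c,d\}$ with two nonadjacent copies $v,v'$. Let $R$ be obtained from this blow-up by adding the edges
\[
ac,\qquad a'd,\qquad bc',\qquad b'd',
\]
and let $E(H)=\{aa',bb',cc',dd'\}$. The blow-up is triangle-free and the added edges form a matching, so a triangle of $R$ would contain exactly one added edge. The ends of that edge would have a common neighbor in the blow-up, contrary to the assumption. Thus $R$ is triangle-free.

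Let $X$ and $Y$ be as in (\ref{pat}). Then $X$ projects onto an independent set of $F$, of size $s\le q-1$, and $|Y|\le s$. Any two edges of $H$ are joined by an edge of $R$, so $X$ contains at most one of them. Hence $|X|\le s+1$, and $(R,H)$ is a $(2q-1)$-pattern.

Put $x_v=\frac23$ on the eight vertices covered by edges of $H$, and $x_v=1$ elsewhere. Then $Q_H({\bf x})=x(V)=m+\frac43$. Normalizing ${\bf x}$ gives $w(H)\ge m+\frac43$, and Lemma \ref{red} applies.
\end{proof}

\noindent{\bf Proof of Theorem \ref{counter}.} In $F_8$, the ends of the edges $23$ and $67$ have the neighborhoods $\{1,3\}$, $\{2,4\}$, $\{5,7\}$ and $\{6,0\}$. Lemma \ref{clone} gives $W(7)\ge\frac{28}3$, that is, $\rho(3,8)\ge\frac{25}{56}$.

For the second bound we need a suitable critical graph for $r(3,6)=18$. Let $F_{12}$ consist of an $8$-cycle on $0,1,\dots,7$, a $4$-cycle $e_0e_1e_2e_3$, and the edges from $e_i$ to $2i$ and $2i+3$ (mod $8$). This graph is triangle-free. An independent set contains at most two of the $e_i$. If it contains none, one or two of them, then its other vertices lie in the $8$-cycle, in two paths of orders $2$ and $4$, or in two edges, respectively. So $\alpha(F_{12})\le4$. The sets
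\[
S_1=\{0,2,6,e_2\},\quad S_2=\{1,3,6,e_1\},\quad S_3=\{2,4,7,e_0\},\quad S_4=\{3,5,7,e_3\}
\]
are independent in $F_{12}$. Add vertices $s_1,\dots,s_4$ with $s_i$ joined to $S_i$, and a vertex $s$ joined to $s_1,\dots,s_4$. The resulting graph $F_{17}$ is triangle-free.

We check that $\alpha(F_{17})\le5$. Let an independent set contain exactly $j$ of the $s_i$. The cases $j\le1$ follow from $\alpha(F_{12})\le4$. Any three of the $S_i$ cover ten vertices of $F_{12}$ and all four cover twelve, which settles $j\ge3$. For $j=2$, the vertices of $F_{12}$ outside $S_i\cup S_{i'}$ split into three cliques:
\[
\begin{array}{c|c||c|c}
i,i'&\text{cliques}&i,i'&\text{cliques}\\ \hline
1,2&\{4,5\},\{e_0,e_3\},\{7\}&3,4&\{0,1\},\{e_1,e_2\},\{6\}\\
1,3&\{1,e_3\},\{5,e_1\},\{3\}&2,4&\{0,e_0\},\{4,e_2\},\{2\}\\
1,4&\{e_0,e_1\},\{1\},\{4\}&2,3&\{e_2,e_3\},\{0\},\{5\}
\end{array}
\]
Finally, the ends of the edges $01$ and $45$ have the pairwise disjoint neighborhoods
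\[
\{1,7,e_0,s_1\},\quad\{0,2,e_3,s_2\},\quad\{3,5,e_2,s_3\},\quad\{4,6,e_1,s_4\}.
\]
Lemma \ref{clone} gives $W(11)\ge\frac{55}3$, that is, $\rho(3,12)\ge\frac{26}{55}$.\hfill$\Box$

\medskip
The first counterexample can also be checked without Lemma \ref{wr}. Take the $12$-vertex pattern obtained from $F_8$. Replace the four uncloned vertices by classes of size $3n/28$, each carrying a blue triangle-free graph with independence number $o(n)$. Replace each edge of $H$ by a blue Bollob\'as-Erd\H{o}s graph \cite{be} with two classes of size $n/14$. This is a $K_4$-free graph with independence number $o(n)$, triangle-free classes, and density $\frac12-o(1)$ between the classes. Join all other pairs of classes completely, in red along $R$ and in blue otherwise. The graph has $(\frac{25}{56}-o(1))n^2$ edges and no red triangle, and a blue clique has at most $3+2+2=7$ vertices.

\section{Proof of Theorem \ref{exact}}\label{sec-up}

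We must show that $W(7)=\frac{28}3$, $W(8)=13$ and $W(9)=14$. The first lower bound was proved above. A triangle-free graph on $13$ vertices with independence number $4$, together with an edgeless $H$, is an $8$-pattern of value $13$. So Lemma \ref{red} gives $W(8)\ge13$ and $W(9)\ge14$. Hu and Lin \cite{hl1} proved that $\rho(3,7)=\frac7{16}$, that is, $W(6)=8$. By Lemma \ref{red}, it remains to prove that
\begin{equation}\label{goal}
\text{a $k$-pattern has value at most $\tfrac{28}3$, $13$, $14$ for $k=7,8,9$, respectively.}
\end{equation}

\noindent{\em Proof sketch of (\ref{goal}).} A largest independent set $I$ of $H$ spans a Ramsey graph in $R$. We first show that the value exceeds $|I|$ only through vertices that can replace a single vertex of $I$, and that each of them contributes at most $\frac13$ (Lemma \ref{value}). We then count these vertices by their red neighborhoods in $I$. For small $I$ a general recursion is enough (Lemma \ref{core}). For large $I$ we use the structure of $R[I]$.

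\subsection{Cores of patterns}

\begin{lemma}\label{value}
Every $k$-pattern has an induced subpattern $(R,H)$ of the same value $w$ with the following property. There is a maximum independent set $I$ of $H$ such that, if $P$ is the set of vertices with exactly one $H$-neighbor in $I$, then
\begin{equation}\label{main}
w\le|I|+\frac{|P|+|D|}6
\end{equation}
for some $D\subseteq P$ for which the edges of $H[I\cup D]$ form a matching of $D$ into $I$.
\end{lemma}
\begin{proof}
Restrict the pattern to the support $V$ of a minimizer of $Q_H$, and scale the minimizer to a vector ${\bf x}$ with $x(V)=w$. Then $Q_H({\bf x})=w$. As in \cite{bes}, all partial derivatives of $Q_H$ at ${\bf x}$ are equal. Since $\sum_vx_v\,\partial Q_H/\partial x_v=2Q_H$, their common value is $2$. Thus
\begin{equation}\label{lag}
2x_v+x(N_H(v))=2\qquad\text{for all }v\in V.
\end{equation}
Among the maximum independent sets of $H$, choose $I$ with $x(I)$ largest. Every vertex outside $I\cup P$ has at least two $H$-neighbors in $I$. Summing (\ref{lag}) over $I$ therefore gives $2|I|\ge2x(V)-x(P)$, that is,
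\[
w\le|I|+\tfrac12x(P).
\]
Let $u\in P$, and let $v$ be its $H$-neighbor in $I$. Exchanging $v$ for $u$ gives another maximum independent set, so $x_v\ge x_u$. By (\ref{lag}),
\begin{equation}\label{three}
3x_u+x(N_H(u)\cap P)\le2.
\end{equation}

Partition $P$ greedily as follows. Choose a remaining vertex $u$ with $x_u$ largest, put it in $D$, and remove the set $S$ formed by $u$ and its remaining $H$-neighbors in $P$. Write $s=|S|$. Then $x_u\ge x(S)/s$, and (\ref{three}) gives $x(S)+2x_u\le2$. Hence
\[
x(S)\le\frac{2s}{s+2}\le\frac{s+1}3,
\]
where the last step is equivalent to $(s-1)(s-2)\ge0$. Summing over the parts gives $x(P)\le(|P|+|D|)/3$, which proves (\ref{main}). The set $D$ is independent in $H$. Its vertices have distinct $H$-neighbors in $I$, since otherwise we could exchange one vertex of $I$ for two vertices of $D$.
\end{proof}

From now on, adjacency, neighborhoods and independence refer to the triangle-free graph $R$, unless $H$ is named.

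\begin{definition}
Let $R$ be a triangle-free graph on $V$, and let $I\subseteq V$. The {\em load} of $S\subseteq V$ is $\ell(S)=|S|+|S\cap I|$. We call $I$ a {\em $k$-core} of $R$ if every independent set has load at most $k$.
\end{definition}

By (\ref{pat}), every $H$-independent set in a $k$-pattern is a $k$-core. Part (iii) of the next lemma is a weighted form of the Erd\H{o}s-Szekeres recursion \cite{esz}.

\begin{lemma}\label{core}
Let $I$ be a $k$-core of $R$, and let $C=V\setminus I$.

(i) We have $\alpha(R[I])\le\lfloor k/2\rfloor$, and $\deg(z,C)\le k-2\deg(z,I)$ for every vertex $z$.

(ii) If $T\subseteq I$ is independent, then $I\cap\oN(T)$ is a $(k-2|T|)$-core of $R[\oN(T)]$.

(iii) If $I$ contains an independent set of size $\lfloor k/2\rfloor$, then $2|I|+|C|\le h(k)$, where $h(0)=0$, $h(1)=2$ and $h(k)=h(k-2)+k+2$. In particular,
\[
h(3)=7,\qquad h(7)=23,\qquad h(8)=28,\qquad h(9)=34.
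\]
\end{lemma}
\begin{proof}
Parts (i) and (ii) follow from the definition, as $N(z)$ is independent. For (iii), note that $2|I|+|C|=\ell(V)$. If $k=0$, then $V$ is empty. If $k=1$, then $I$ is empty and $V$ is a clique, so $\ell(V)\le2$. For $k\ge2$, take $z$ in the given independent set. By (ii) and induction, $\ell(V)=2+\ell(N(z))+\ell(\oN(z))\le2+k+h(k-2)$.
\end{proof}

\begin{lemma}\label{eight}
Let $I$ be a $7$-core of $R$ with $|I|=8$, and let $C=V\setminus I$. Then all but at most four vertices of $C$ miss two disjoint independent triples of $I$. Moreover, $|C|\le5$.
\end{lemma}
\begin{proof}
By Lemma \ref{ramsey} (ii), we may assume that $R[I]\supseteq F_8$. Each vertex of the $4$-cycle $Z=\{0,1,5,4\}$ has degree $3$ in $F_8$. By Lemma \ref{core} (i), it has no further neighbor in $I$ and at most one in $C$. So the number $c_1$ of vertices of $C$ with a neighbor in $Z$ is at most $4$. Any other vertex of $C$ has non-neighbors $y\in\{2,3\}$ and $y'\in\{6,7\}$, and it misses the disjoint independent triples $\{0,5,y\}$ and $\{1,4,y'\}$.

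We have $I\cap\oN(\{0,5\})=\{2,3\}$. By Lemma \ref{core} (ii) and (iii), at most $h(3)-4=3$ vertices of $C$ miss $\{0,5\}$. The same holds for $\{1,4\}$. As $R$ is triangle-free, every vertex of $C$ misses one of these pairs, and $|C|-c_1$ vertices miss both. Hence $2|C|-c_1\le6$, and $|C|\le5$.
\end{proof}

\begin{lemma}\label{match}
A $7$-pattern in which the edges of $H$ form a matching has at most $12$ vertices.
\end{lemma}
\begin{proof}
Otherwise there is one with exactly $13$ vertices. Any five vertices contain an $H$-independent triple, so $\alpha(R)\le4$ by (\ref{pat}). By Lemma \ref{ramsey} (i), $R$ is $4$-regular and two nonadjacent vertices have at most two common neighbors. By (\ref{pat}), each of the $13$ neighborhoods contains an edge of $H$. But $H$ has at most six edges, and each lies in at most two neighborhoods, a contradiction.
\end{proof}

For the rest of this section, let $(R,H)$, $w$, $I$, $P$ and $D$ be given by Lemma \ref{value}. Let $V$ be the vertex set and $C=V\setminus I$. Since $|D|\le|P|\le|C|$ and $|D|\le|I|$, (\ref{main}) implies
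\begin{equation}\label{two}
w\le|I|+\frac{|P|}3\qquad\text{and}\qquad w\le|I|+\frac{|V|}6.
\end{equation}
The {\em partner} of $u\in P$ is its $H$-neighbor in $I$. Exchanging the partner for $u$ turns $I$ into another $k$-core. So every independent $\lfloor k/2\rfloor$-subset of $I$ missed by $u$ contains the partner of $u$. In particular,
\begin{equation}\label{disj}
\text{no vertex of $P$ misses two disjoint independent $\lfloor k/2\rfloor$-subsets of $I$.}
\end{equation}

\subsection{The value of $\rho(3,8)$}

Let $k=7$. Then $|I|<r(3,4)=9$. If $|I|\le5$, then $|V|<r(3,7)=23$ and (\ref{two}) gives $w\le5+\frac{22}6<9$. If $|I|\ge6$, then $I$ contains an independent triple, so $2|I|+|C|\le23$ by Lemma \ref{core} (iii). Three cases remain.

If $|I|=6$, then $|V|\le17$ and $w\le6+\frac{17}6<9$.

If $|I|=7$, then $|P|\le|C|\le9$. Lemma \ref{match}, applied to the pattern induced by $I\cup D$, gives $|D|\le5$. By (\ref{main}), $w\le7+\frac{14}6=\frac{28}3$.

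If $|I|=8$, then $|P|\le4$ by Lemma \ref{eight} and (\ref{disj}). By (\ref{two}), $w\le8+\frac43=\frac{28}3$.

This proves (\ref{goal}) for $k=7$.

\subsection{The value of $\rho(3,9)$}

Let $k=8$. Then $|I|<r(3,5)=14$. If $|I|\le8$, then $|V|<r(3,8)=28$ and $w\le8+\frac{27}6<13$. If $9\le|I|\le11$, then $I$ contains an independent $4$-set, so Lemma \ref{core} (iii) and (\ref{two}) give
\[
w\le|I|+\frac{28-2|I|}3\le13.
\]

Suppose that $|I|\ge12$. If $C$ is empty, then $w\le|I|\le13$. Otherwise, for each $u\in C$ the set $I\cup\{u\}$ contains no independent $5$-set, as such a set would have load at least $9$. Therefore $|I|=12$, and $R[I\cup\{u\}]$ is $4$-regular for every $u\in C$. So $R[I]$ has a vertex of degree $3$, and this vertex is adjacent to all of $C$. Lemma \ref{core} (i) gives $|C|\le2$, whence $w<13$.

This proves (\ref{goal}) for $k=8$.

\subsection{The value of $\rho(3,10)$}

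Let $k=9$. Again $|I|\le13$. If $|I|\le8$, then $|V|<r(3,9)=36$ and $w\le8+\frac{35}6<14$. If $|I|\in\{9,10\}$, then $|V|\le34-|I|$ by Lemma \ref{core} (iii), and (\ref{two}) gives $w\le14$.

Applying Lemma \ref{ramsey} (i) to the core in which $u$ replaces its partner, we obtain
\begin{equation}\label{degP}
\deg(u,I)\ge|I|-9\qquad\text{for all }u\in P.
\end{equation}
If $|I|=13$, then $R[I]$ is $4$-regular, so each vertex of $I$ has at most one neighbor in $C$. By (\ref{degP}), $|P|\le3$, and hence $w\le14$. Two cases remain.

\medskip\noindent
{\bf Case 1:} $|I|=11$.

\medskip
By (\ref{main}), the next claim gives $w\le11+\frac{18}6=14$.

\begin{claim}
We have $|C|\le10$ and $|D|\le8$.
\end{claim}
\begin{proof}
The degrees of $R[I]$ lie in $\{2,3,4\}$, and by parity some $z\in I$ has degree $2$ or $4$ in $R[I]$. If the degree is $2$, then $z$ has at most five neighbors in $C$. Also, $I\cap\oN(z)$ is a $7$-core of size $8$, so by Lemma \ref{eight} the vertex $z$ has at most five non-neighbors in $C$.

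If the degree is $4$, let $T=N(z)\cap I$. Let $\sigma_j$ be the load of the set of vertices outside $T$ with exactly $j$ neighbors in $T$. Then $\sigma_0\le h(1)=2$, $\sigma_4\ge\ell(\{z\})=2$, and $\sum_jj\sigma_j=\sum_{t\in T}\ell(N(t))\le36$. The vertices whose only neighbor in $T$ is $t$ form an independent set together with $T\setminus\{t\}$, so their load is at most $3$. Thus $\sigma_1\le12$, and
\[
2(\sigma_1+\sigma_2+\sigma_3+\sigma_4)=\sum_jj\sigma_j+\sigma_1-\sigma_3-2\sigma_4\le44.
\]
Hence $22+|C|=\ell(V)\le8+2+22$, and again $|C|\le10$.

Suppose that $|D|\ge9$. Pass to the pattern induced by $I$ and nine vertices of $D$. It has $20$ vertices, its $H$-edges form a matching, and some vertex $y$ lies in no $H$-edge. Any seven vertices contain an $H$-independent $4$-set, so $y$ has at most six neighbors by (\ref{pat}). Thus $|\oN(y)|\ge13$. But $\oN(y)$ induces a $7$-pattern, because $y$ can be added to both $X$ and $Y$ in (\ref{pat}). This contradicts Lemma \ref{match}.
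\end{proof}

\noindent
{\bf Case 2:} $|I|=12$.

\medskip
By (\ref{two}), it suffices to show that $|P|\le6$. Every degree of $F=R[I]$ is $3$ or $4$. Let $L$ be the set of vertices of degree $4$, so that $|L|$ is even and $e(F)=18+|L|/2$. By (\ref{degP}) and Lemma \ref{core} (i),
\[
3|P|\le e(I,P)\le|L|+3(12-|L|).
\]
This gives $|P|\le6$ if $|L|\ge8$. So we may assume that $|L|\le6$ and $e(F)\le21$. By Lemma \ref{ramsey} (i),
\begin{equation}\label{codeg}
\text{two vertices of $I\setminus L$ have at most one common neighbor in $F$.}
\end{equation}

\begin{claim}\label{square}
There is a $4$-cycle $Z$ in $F[L]$ such that every vertex of $I\setminus Z$ has exactly one neighbor in $Z$.
\end{claim}
\begin{proof}
All neighborhoods in this proof are taken in $F$. For $z\in I\setminus L$, exactly $9+\deg(z,L)$ edges meet $N(z)$, and $\oN(z)$ spans at least $10$ edges by Lemma \ref{ramsey} (ii). Hence $\deg(z,L)\le e(F)-19\le2$. In particular, $e(F)\ge19$ and $L\ne\emptyset$.

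Let $y\in L$ and $T=N(y)$. As $\alpha(F)\le4$, each of the seven vertices of $\oN(y)$ has a neighbor in $T$. No two of them have the same $t$ as their only neighbor in $T$, for they would form an independent $5$-set with $T\setminus\{t\}$. Therefore
\begin{equation}\label{ten}
8+\deg(y,L)=e(T,\oN(y))\ge2\cdot7-4=10,
\end{equation}
and $F[L]$ has minimum degree at least $2$.

Suppose that $y$ and another vertex $y'\in L$ have at least three common neighbors. By Lemma \ref{ramsey} (i), they have exactly three. Then the inequality in (\ref{ten}) is strict, so $\oN(y)$ spans at most $21-4-11=6$ edges. On the other hand, $\oN(y)$ consists of $y'$, the fourth neighbor $v$ of $y'$, and the $5$-cycle $\oN(\{y,y'\})$. The vertex $v$ has at most one neighbor in $T$, so it has a neighbor on this $5$-cycle. This gives seven edges in $\oN(y)$, a contradiction. So two vertices of $L$ have at most two common neighbors.

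Consequently, if $Z$ is any $4$-cycle in $F[L]$, then no vertex of $I\setminus Z$ has two neighbors in $Z$. Since eight edges leave $Z$, it has the required property.

It remains to exclude the case that $F[L]$ has no $4$-cycle. As $|L|$ is even and at most $6$, $F[L]$ is then a $6$-cycle. Twelve edges leave $L$, so each vertex of $I\setminus L$ has exactly two neighbors in $L$. These six pairs are nonadjacent, and they are distinct by (\ref{codeg}). At most three of them are antipodal, so two of them lie in the same bipartition class of the $6$-cycle. The two corresponding vertices of $I\setminus L$ have a common neighbor, and hence are nonadjacent. Together with the other class they form an independent $5$-set, a contradiction.
\end{proof}

Write $Z=z_0z_1z_2z_3$. Let $A$ be the set of vertices of $I\setminus Z$ adjacent to $z_1$ or $z_3$, and $B$ the set of those adjacent to $z_0$ or $z_2$. Each of $F[A]$ and $F[B]$ is bipartite with four vertices. Each has independence number at most $2$, since its vertices miss two opposite vertices of $Z$. So each is a perfect matching, a path or a $4$-cycle.

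By Lemma \ref{core} (i), at most four vertices of $P$ have a neighbor in $Z$. Let $P_0$ be the set of the other vertices of $P$.

\begin{claim}
We have $|P_0|\le2$.
\end{claim}
\begin{proof}
Suppose that $|P_0|\ge3$, and let $u\in P_0$. An independent pair in $A$ forms an independent $4$-set with $\{z_0,z_2\}$, and an independent pair in $B$ forms one with $\{z_1,z_3\}$. By (\ref{disj}), one of $A\setminus N(u)$ and $B\setminus N(u)$ is a clique, say the first. Then $A$ is the union of a clique and the independent set $A\cap N(u)$. This forces $F[A]$ to be a path $a_1a_2a_3a_4$ with $a_1,a_4\in N(u)$.

We may assume that $a_1,a_3$ are adjacent to $z_1$, and $a_2,a_4$ to $z_3$. By (\ref{codeg}), both $\{a_1,a_3\}$ and $\{a_2,a_4\}$ meet $L$. Since $|L|\le6$, we get $B\cap L=\emptyset$. The same argument now shows that $F[B]$ is not a path. Hence every vertex of $P_0$ is adjacent to $a_1$ and $a_4$.

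By Lemma \ref{core} (i), $|P_0|=3$ and $a_1,a_4\notin L$. So $N_F(a_1)=\{z_1,a_2,b\}$ and $N_F(a_4)=\{z_3,a_3,b'\}$ for some $b,b'\in B$. The set $N_F(a_1)\cup P_0$ is independent and has size $6$. By (\ref{pat}), its subset $N_F(a_1)\cup\{u\}$ contains an edge of $H$, so the partner of $u$ lies in $N_F(a_1)$. Likewise it lies in $N_F(a_4)$, and therefore $b=b'$. But then $b$ is adjacent to $a_1$, to $a_4$, to a vertex of $Z$ and to a vertex of $B$. This contradicts $B\cap L=\emptyset$.
\end{proof}

Thus $|P|\le6$, which settles Case 2. This proves (\ref{goal}) for $k=9$, and Theorem \ref{exact} follows.\hfill$\Box$

\section{Concluding remarks and problems}\label{crp}

Conjecture \ref{even} is now decided for all $q\le6$. It holds for $q=2,3,5$ and fails for $q=4,6$. Combined with the theorem of Kim, Kim and Liu \cite{kkl}, our results also show a phase transition: the extremal density for $(K_3,K_8)$ drops from $\frac{25}{56}$ to $\frac49$ when the condition $\alpha(G)=o(n)$ is strengthened to (\ref{small}).

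Lemma \ref{clone} gives a counterexample whenever some critical graph for $r(3,q)$ has two edges whose four ends have pairwise disjoint neighborhoods. There is no such graph for $q=5$, since four disjoint neighborhoods in a $4$-regular graph need $16$ vertices. We do not know whether such graphs exist for large $q$.

\begin{problem}
Does Conjecture \ref{even} fail for infinitely many $q$? Is $W(2q-1)-r(3,q)$ unbounded?
\end{problem}

Our construction does not affect Conjecture \ref{odd}, which remains open for $q\ge6$. The next two values to determine are the following.

\begin{problem}
Is it true that $\rho(3,11)=\frac8{17}$ and $\rho(3,12)=\frac{26}{55}$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{be}
B. Bollob\'as and P. Erd\H{o}s, On a Ramsey-Tur\'an type problem, {\em J. Combin. Theory Ser. B} 21 (1976), 166--168.

\bibitem{bes}
W. G. Brown, P. Erd\H{o}s and M. Simonovits, Extremal problems for directed graphs, {\em J. Combin. Theory Ser. B} 15 (1973), 77--93.

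\bibitem{erd}
P. Erd\H{o}s, Graph theory and probability II, {\em Canad. J. Math.} 13 (1961), 346--352.

\bibitem{ehsss}
P. Erd\H{o}s, A. Hajnal, M. Simonovits, V. T. S\'os and E. Szemer\'edi, Tur\'an-Ramsey theorems and simple asymptotically extremal structures, {\em Combinatorica} 13 (1993), 31--56.

\bibitem{ehss}
P. Erd\H{o}s, A. Hajnal, V. T. S\'os and E. Szemer\'edi, More results on Ramsey-Tur\'an type problems, {\em Combinatorica} 3 (1983), 69--81.

\bibitem{es1}
P. Erd\H{o}s and V. T. S\'os, Some remarks on Ramsey's and Tur\'an's theorem, in: Combinatorial Theory and Its Applications II (Balatonf\"ured, 1969), North-Holland, Amsterdam, 1970, 395--404.

\bibitem{esz}
P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry, {\em Compos. Math.} 2 (1935), 463--470.

\bibitem{hl1}
X. Hu and Q. Lin, Two-colored Ramsey-Tur\'an densities involving triangles, {\em SIAM J. Discrete Math.} 38 (2024), 2132--2162; arXiv:2212.07234.

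\bibitem{hl2}
X. Hu and Q. Lin, A step towards the Ramsey-Tur\'an conjecture for $K_3$ and $K_6$, arXiv:2409.04042.

\bibitem{kkl}
J. Kim, Y. Kim and H. Liu, Two conjectures in Ramsey-Tur\'an theory, {\em SIAM J. Discrete Math.} 33 (2019), 564--586.

\bibitem{lr}
C. M. L\"uders and C. Reiher, The Ramsey-Tur\'an problem for cliques, {\em Israel J. Math.} 230 (2019), 613--652.

\bibitem{rad}
S. Radziszowski, Small Ramsey numbers, {\em Electron. J. Combin.}, Dynamic Survey DS1.

\bibitem{ram}
F. P. Ramsey, On a problem of formal logic, {\em Proc. Lond. Math. Soc.} 30 (1930), 264--286.

\bibitem{ss}
M. Simonovits and V. T. S\'os, Ramsey-Tur\'an theory, {\em Discrete Math.} 229 (2001), 293--340.

\bibitem{sze}
E. Szemer\'edi, On graphs containing no complete subgraph with $4$ vertices, {\em Mat. Lapok} 23 (1972), 113--116.

\bibitem{tur}
P. Tur\'an, Eine Extremalaufgabe aus der Graphentheorie, {\em Mat. Fiz. Lapok} 48 (1941), 436--452.

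\end{thebibliography}
\end{document}
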